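\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bk}{{\mathbf k}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\def\hypergeom#1#2#3#4#5{{}_#1 F_{#2}\left({#3\atop#4}; \ #5\right)}

\title[Explicit spline wavelets of every smoothness]{Explicit orthonormal spline wavelets of every smoothness from the Alpert multiresolution analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C40, 41A15, 33C45, 11D72}
\keywords{Multiwavelets, Splines, Racah polynomials, Tarry--Escott problem}

\begin{document}

\begin{abstract}
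For every $r\ge0$ and every $n\ge 7r+5$ we give explicit formulas for an orthogonal multiresolution analysis of $C^r$ piecewise polynomials of degree $n$. Its scaling functions and wavelets are symmetric or antisymmetric and are supported in $[-1,1]$. The construction rests on a unitary involution which maps the Legendre polynomials to Alpert wavelets and turns vanishing moments into continuous derivatives. The orthogonality conditions are then solved in closed form with binomial weights and Racah polynomials.

We also show that a space of lacunary splines has such generators exactly when the orders of its continuous derivatives solve a Tarry--Escott system, and we obtain orthogonal wavelets of every smoothness with integer coefficients. Finally, we identify the matrices of the Alpert wavelet equation with $su(2)$ intertwiners, which answers a question of Geronimo and Iliev.
\end{abstract}

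\maketitle

\section{Introduction}\label{se1}

The multiwavelets of Alpert \cite{alb} are orthonormal piecewise polynomials of degree $n$ with $n+1$ vanishing moments, each supported on one dyadic interval. They can be written down explicitly. The refinement matrices were analyzed in \cite{gm}, Geronimo and Iliev \cite{gi} found a hypergeometric wavelet basis, and Alpert's original functions were expressed through multiple orthogonal polynomials in \cite{giv}. Their drawback is that they are discontinuous. The wavelets of Daubechies \cite{da} can be made as smooth as desired, but they have no closed form. This raises the problem of finding orthonormal wavelets which are compactly supported, of class $C^r$ for a prescribed $r$, and given by explicit formulas.

Donovan, Geronimo and Hardin \cite{dgh1} proved that arbitrarily smooth orthonormal spline multiwavelets with compact support exist, and Goodman \cite{go} showed that three generators suffice. In the method of \cite{dgh1} a spline space is enlarged by splines from the next level, which must satisfy a system of quadratic equations whose size grows with $r$. This system was solved in \cite{dgh2} for $r=0$ and $r=1$, in families indexed by the degree, and for $r=2$ in an example. More recently Fern\'andez, Geronimo and Iliev \cite{fgi} gave hypergeometric formulas for the scaling functions and their Mellin transforms when $r=0$, and found continuous examples with rational coefficients. We know of no earlier closed-form solution for general $r$.

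Here we solve the system in closed form for every $r$ and every degree $n\ge7r+5$. The main tool is an involution $T$ which exchanges the polynomials with the Alpert wavelets. It converts the problem for splines into a problem for ordinary polynomials in which the degree $n$ no longer appears. The same involution characterizes the lacunary spline spaces that are orthogonal multiresolution analyses with generators on $[-1,1]$. For instance, for any $n\ge4$, take the continuous splines of degree $n$ with breakpoints in $\frac12\Z$ whose first, third and fourth derivatives do not jump at the odd multiples of $\frac12$. This space has such generators because $1-3-7+9=0$. We also give the Lie-theoretic interpretation of the ${}_4F_3$ orthogonality relations that was asked for in \cite[Section~4]{gi}.

Section~\ref{se2} fixes the notation. In Section~\ref{se3} we state the main theorem, introduce $T$ and solve the orthogonality conditions. In Section~\ref{se4} we write down the scaling functions and the wavelets. Section~\ref{se5} treats lacunary splines and integer coefficients, and Section~\ref{se6} contains the connection with $su(2)$.

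\section{Preliminaries}\label{se2}

Throughout, $r\ge0$ and $n\ge 2r+1$ are integers, all functions are real, and $(a)_i=a(a+1)\cdots(a+i-1)$. The \emph{jet} of $f$ at a point is the vector $(f,f',\dots,f^{(r)})$ at that point. At the ends of an interval the derivatives are one-sided.

Let $\cP_n$ be the polynomials of degree at most $n$. Let $\cS\subset L^2([-1,1])$ be the space of functions which belong to $\cP_n$ on each of $[-1,0)$ and $(0,1]$. Then $\cS\ominus\cP_n$ is the space of Alpert wavelets. The orthonormal Legendre polynomials $\hat p_k$ on $[-1,1]$ satisfy \cite{sz}
\begin{equation}\label{legjet}
\hat p_k^{(i)}(1)=(-1)^{k+i}\hat p_k^{(i)}(-1)=\sqrt{\frac{2k+1}{2}}\;\frac1{2^i\,i!}\prod_{l=0}^{i-1}\bigl(k(k+1)-l(l+1)\bigr).
\end{equation}

We call a subspace $U\subset\cS$ \emph{admissible} if it is invariant under $x\to-x$ and $\cP_n\subset U\subset C^r([-1,1])$. For an interval $I$, let $U(I)$ be the image of $U$ under the increasing affine map of $[-1,1]$ onto $I$, its elements being extended by zero. Put
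$$
V_0=V_0(U)=\{f\in L^2(\R)\cap C^r(\R):\ f\chi_{[i,i+1]}\in U([i,i+1])\text{ for all } i\in\Z\}
$$
and $V_p=\{f(2^p\cdot):f\in V_0\}$. If $S^n_r\subset L^2(\R)$ is the space of $C^r$ splines of degree $n$ with integer breakpoints, then
$$
S^n_r\subset V_0\subset\{f(2\cdot):f\in S^n_r\}\subset V_1 .
$$
Hence the spaces $V_p$ are nested, their union is dense in $L^2(\R)$, and their intersection is $\{0\}$.

We call a subspace $X\subset\cS$ \emph{decoupled} if, for an orthonormal basis $\{f\}$ of $X$,
\begin{equation}\label{dec}
\sum_f f^{(i)}(1)f^{(j)}(-1)=0,\qquad 0\le i,j\le r.
\end{equation}
The sum is the inner product of the two elements of $X$ which represent the functionals $g\mapsto g^{(i)}(1)$ and $g\mapsto g^{(j)}(-1)$. It therefore does not depend on the basis. Equations \eqref{dec} are a form of the quadratic system of \cite{dgh1,dgh2}.

In the last two sections we use the M\"untz--Legendre polynomials \cite{bez}. For a list $\bk=(k_0,k_1,\dots)$ of distinct nonnegative integers put $a_i=2k_i+1$. Let $m^{\bk}_i\in\spn\{t^{k_0},\dots,t^{k_i}\}$ be defined by
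\begin{equation}\label{muntz}
\int_0^1t^s\,m_i^{\bk}(t)\,dt=\frac{2\sqrt{a_i}}{u+a_i}\prod_{l<i}\frac{u-a_l}{u+a_l},\qquad u=2s+1 .
\end{equation}
These polynomials are orthonormal on $[0,1]$, and $m_i^{\bk}(1)=\sqrt{a_i}$.

\section{Construction of the functions}\label{se3}

We look for an admissible space $U$, scaling functions $\phi_1,\dots,\phi_N$ and wavelets $\psi_1,\dots,\psi_N$ with the following properties.
\begin{enumerate}[(i)]
\item All are $C^r$ piecewise polynomials of degree at most $n$. The breakpoints lie in $\frac12\Z$ for the $\phi_j$ and in $\frac14\Z$ for the $\psi_j$.
\item Each is supported in $[0,1]$ or in $[-1,1]$, and is symmetric or antisymmetric about the midpoint of that interval.
\item The integer translates of the $\phi_j$ are an orthonormal basis of $V_0$, and those of the $\psi_j$ are an orthonormal basis of $V_1\ominus V_0$.
\item $\int t^s\psi_j(t)\,dt=0$ for $0\le s\le n$.
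\end{enumerate}
The functions $2^{k/2}\psi_j(2^k\cdot-i)$, $i,k\in\Z$, then form an orthonormal basis of $L^2(\R)$.

The solution has three ingredients. The first is the operator $T$ on $\cS$ given by
\begin{equation}\label{T}
(Tf)(x)=\sgn(x)\int_0^1K(|x|y)\,f(\sgn(x)y)\,dy,
\end{equation}
where
$$
K(t)=\sum_{j=0}^n\kappa_jt^j,\qquad \kappa_j=\frac{(-1)^{n-j}(n+j+1)!}{(n-j)!\,(j!)^2}.
$$

For the second, let $n\ge7r+5$ and $\epsilon\in\{0,1\}$. List the integers $k\equiv n-\epsilon \pmod 2$ with $r<k<n-2r$ as $b,b+2,\dots,b+2(M-1)$. The numbers $b$ and $M$ depend on $\epsilon$. The two values of $M$ have sum $n-3r-1$, and each is at least $2r+2$. For $0\le j<M$ put
\begin{equation}\label{z}
z_{\epsilon,j}=\sum_{l=0}^{M-1}\sqrt{\frac{2b+4l+1}{\nu_j}}\;\hypergeom43{-j,\ j+1,\ -l,\ l+b+\frac12}{1-M,\ M+b+\frac12,\ 1}{1}\,\hat p_{b+2l},
\end{equation}
where
$$
\nu_j=\frac{M(2M+2b-1)}{2j+1}\,\frac{(\frac32-M-b)_j\,(M+1)_j}{(1-M)_j\,(M+b+\frac12)_j}.
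$$

The third ingredient consists of the rational numbers
\begin{equation}\label{c}
\omega_m=\binom{2r+1}{n+1-m}\frac1{(m+n-2r)_{2r+2}},\qquad
c_k=\frac{\sum_{m=n-2r}^{k}\omega_m}{\sum_{m=n-2r}^{n+1}\omega_m}.
\end{equation}
For $n-2r\le k\le n$ we have $0<c_k<1$. For such $k$ write $n-k=2a+\epsilon$ with $\epsilon\in\{0,1\}$, and set
\begin{equation}\label{q}
q_k=\sqrt{c_k}\;\hat p_k+\sqrt{1-c_k}\;z_{\epsilon,\,r+1+a}.
\end{equation}

\begin{theorem}\label{main}
Let $r\ge0$ and $n\ge 7r+5$. The space
\begin{equation}\label{U}
U=\cP_n\oplus\spn\{Tq_k:\ n-2r\le k\le n\}
\end{equation}
is admissible, and $V_0(U)$ has $N=n+r+1$ scaling functions and $N$ wavelets with the properties {\rm(i)--(iv)}.

With $x=2t-1$ and $0\le t\le1$, and up to normalization, $n-2r-1$ of the scaling functions are the weighted Gegenbauer polynomials
\begin{equation}\label{geg}
(1-x^2)^{r+1}C_j^{(2r+5/2)}(x),\qquad 0\le j\le n-2r-2,
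\end{equation}
and $n-7r-4$ of the wavelets are the functions $Tz_{\epsilon,j}(x)$ with $j\ge 2r+2-\epsilon$. The remaining $3r+2$ scaling functions and $8r+5$ wavelets are given by the Gram determinants \eqref{f1}--\eqref{f4}, whose orders are bounded in terms of $r$ alone.
\end{theorem}

\begin{rem}
The function $T\hat p_k$ has parity $(-1)^{k+1}$. The classical formula for $\int_0^1y^j\hat p_k(y)\,dy$ gives, for $0<x\le1$,
\begin{equation}\label{Tp}
T\hat p_k(x)=\sqrt{\frac{(2k+1)\pi}{2}}\sum_{j=0}^n\frac{(-1)^{n-j}(n+j+1)!\;x^j}{2^{j+1}(n-j)!\,j!\;\Gamma(\frac{j-k+2}{2})\,\Gamma(\frac{j+k+3}{2})}.
\end{equation}
The even and the odd part of this sum are terminating ${}_4F_3$ series in $x^2$. By Lemma~\ref{inv} below, $T\hat p_0,\dots,T\hat p_n$ is an orthonormal basis of Alpert wavelets, and $T\hat p_k\in C^{k-1}([-1,1])$.
\end{rem}

\begin{rem}
We do not reduce the Gram determinants to single hypergeometric series. We also do not claim that the bound $7r+5$ is optimal.
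\end{rem}

In this section we show that \eqref{U} is admissible and decoupled. The proof of Theorem~\ref{main} is completed in Section~\ref{se4}. We start with the properties of $T$.

\begin{lemma}\label{inv}
The operator $T$ is unitary on $\cS$, satisfies $T^2=1$, and anticommutes with the reflection $x\to-x$. Moreover,
\begin{enumerate}[\rm(a)]
\item $(Tf)^{(j)}(0+)-(Tf)^{(j)}(0-)=j!\,\kappa_j\int_{-1}^1y^jf(y)\,dy$ for $0\le j\le n$;
\item $T\cP_n=\cS\ominus\cP_n$;
\item the jet of $Tf$ at $1$ vanishes if and only if the jet of $f$ at $1$ vanishes, and the same holds at $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Hf(t)=\int_0^1K(ty)f(y)\,dy$. This is a symmetric operator on $\cP_n\subset L^2([0,1])$. If $f\in\cS$ is identified with the pair $(f(t),f(-t))$, $0<t\le1$, then $T$ acts as $(H,-H)$. In particular $T$ anticommutes with the reflection.

Comparing residues we find
\begin{equation}\label{pf}
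\int_0^1t^sK(t)\,dt=\sum_{i=0}^n\frac{\kappa_i}{s+i+1}=1-\beta(s),\qquad \beta(s)=\prod_{l=0}^n\frac{s-l}{s+l+1}.
\end{equation}
Since $\beta(0)=\dots=\beta(n)=0$, we have $Hf(1)=f(1)$ for $f\in\cP_n$. For $0\le s,j\le n$,
$$
\int_0^1t^sH(y^j)(t)\,dt=\sum_{i=0}^n\frac{\kappa_i}{(i+j+1)(i+s+1)}.
$$
By \eqref{pf} the right-hand side equals $(\beta(s)-\beta(j))/(s-j)=0$ if $s\ne j$. If $s=j$ it equals $\beta'(j)=1/\kappa_j$. Hence $H^2t^j=t^j$, and $T$ is a unitary involution.

The coefficient of $x^j$ in $Tf$ is $\kappa_j\int_0^1y^jf(y)\,dy$ for $x>0$ and $-\kappa_j\int_{-1}^0y^jf(y)\,dy$ for $x<0$. This gives (a). Thus $Tf\in\cP_n$ if and only if $f\perp\cP_n$, which gives (b).

For (c) let $D=2t\frac d{dt}+1$. The jet of $f$ at $1$ vanishes exactly when $(D^if)(1)=0$ for $0\le i\le r$. The operator $D$ acts on $K(ty)$ in the same way in $t$ and in $y$, so integration by parts gives
$$
DHf=2f(1)K-HDf.
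$$
If the jet of $f$ at $1$ vanishes, induction yields $D^iHf=(-1)^iHD^if$ for $i\le r$. The value of this function at $1$ is $(-1)^i(D^if)(1)=0$. The converse follows from $H^2=1$.
\end{proof}

The identity $H^2=1$ is a restatement of the classical formula for the inverse of the Hilbert matrix. After a Mellin transform, $H$ is the standard conjugation of the model space of the Blaschke product $\beta$. Its use for wavelets comes from the following duality.

\begin{theorem}\label{dual}
The map $Q\mapsto U=\cS\ominus TQ$ is a bijection from the reflection invariant spaces $Q$ with $\cP_r\subset Q\subset\cP_n$ onto the admissible spaces. The space $U$ is decoupled if and only if $Q$ is decoupled.
\end{theorem}

\begin{proof}
Let $Q$ be any subspace of $\cS$ and let $U=\cS\ominus TQ$. The space $U$ is reflection invariant exactly when $Q$ is. By Lemma~\ref{inv}(b), $\cP_n\subset U$ exactly when $Q\subset\cP_n$. Lemma~\ref{inv}(a), applied to $Tf$, shows that
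\begin{equation}\label{jump}
f^{(j)}(0+)-f^{(j)}(0-)=j!\,\kappa_j\,\langle f,T(x^j)\rangle,\qquad f\in\cS .
\end{equation}
Hence $U\subset C^r$ exactly when $\cP_r\subset Q$. This proves the first statement.

Let $\mathcal A^\pm$ be the orthogonal complement in $\cS$ of the functions whose jet at $\pm1$ vanishes. It is spanned by the elements representing the functionals $f\mapsto f^{(i)}(\pm1)$, $i\le r$. A subspace $X$ with orthogonal projection $\Pi_X$ is therefore decoupled if and only if $\Pi_X\mathcal A^+\perp\mathcal A^-$. The elements of $\mathcal A^+$ are supported in $[0,1]$ and those of $\mathcal A^-$ in $[-1,0]$, so $\mathcal A^+\perp\mathcal A^-$. Since $\Pi_U=1-T\Pi_QT$, the space $U$ is decoupled if and only if $\Pi_QT\mathcal A^+\perp T\mathcal A^-$. By Lemma~\ref{inv}(c), $T\mathcal A^\pm=\mathcal A^\pm$.
\end{proof}

It remains to find a decoupled space of polynomials which contains $\cP_r$. The next two lemmas explain the choice of \eqref{z} and \eqref{c}.

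\begin{lemma}\label{racah}
The polynomials $z_{\epsilon,j}$ form an orthonormal basis of $\spn\{\hat p_k:r<k<n-2r\}$, and $z_{\epsilon,j}$ has parity $(-1)^{n-\epsilon}$. If $j>r$, its jets at $\pm1$ vanish.
\end{lemma}

\begin{proof}
The ${}_4F_3$ in \eqref{z} is the Racah polynomial of degree $j$ in $l(l+b+\frac12)$ with parameters $(\alpha,\beta,\gamma,\delta)=(-M,M,0,b-\frac12)$. For these parameters the Racah weight reduces to a multiple of $2b+4l+1$, and the orthogonality relation \cite[(9.2.2)]{kls} reads
$$
\sum_{l=0}^{M-1}(2b+4l+1)\,R_i(l)R_j(l)=\nu_j\delta_{i,j},
$$
where $R_j(l)$ denotes the ${}_4F_3$. This gives the first statement.

For $k=b+2l$ we have $2k+1=2b+4l+1$ and $k(k+1)=b(b+1)+4l(l+b+\frac12)$. By \eqref{legjet}, $z_{\epsilon,j}^{(i)}(\pm1)$ is the inner product, for the above weight, of $R_j$ with a polynomial of degree $i$ in $l(l+b+\frac12)$. It vanishes for $i<j$.
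\end{proof}

\begin{lemma}\label{weights}
Put $c_k=0$ for $k<n-2r$. For every polynomial $g$ of degree at most $2r$,
\begin{equation}\label{wsum}
\sum_{k=0}^n(-1)^k(2k+1)(1-c_k)\,g\bigl(k(k+1)\bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
If $o$ is an odd polynomial of degree at most $4r+1$, then $o(k)+o(k+1)$ changes sign under $k\to-1-k$. It therefore equals $(2k+1)g(k(k+1))$ with $\deg g\le2r$. The map $o\mapsto g$ is injective, and both spaces have dimension $2r+1$, so every $g$ arises in this way. Telescoping gives
$$
\sum_{k<m}(-1)^k(2k+1)g\bigl(k(k+1)\bigr)=(-1)^{m-1}o(m).
$$
Let $m$ and $l$ run over $n-2r,\dots,n+1$. Since $1-c_k=\sum_{m>k}\omega_m/\sum_m\omega_m$, the left-hand side of \eqref{wsum} is a multiple of $\sum_m(-1)^m\omega_m\,o(m)$. By \eqref{c},
$$
(-1)^{n+1-m}\,\omega_m=\frac{(2r+1)!}{2m\prod_{l\ne m}(m^2-l^2)}.
$$
Thus the sum is a multiple of the divided difference of $o(m)/m$ at the $2r+2$ nodes $m^2$. It vanishes, because $o(m)/m$ is a polynomial of degree at most $2r$ in $m^2$.
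\end{proof}

\begin{lemma}\label{Udec}
The space \eqref{U} is admissible and decoupled.
\end{lemma}

\begin{proof}
By Lemma~\ref{racah} the $q_k$ are orthonormal, orthogonal to $\cP_r$, and of parity $(-1)^k$. Hence
\begin{equation}\label{Q}
Q=\cP_n\ominus\spn\{q_k:n-2r\le k\le n\}
\end{equation}
is reflection invariant and contains $\cP_r$. By Lemma~\ref{inv}(b), $U=\cS\ominus TQ$. The jets of $q_k$ at $\pm1$ are those of $\sqrt{c_k}\,\hat p_k$, so the sum \eqref{dec} for $Q$ equals
$$
\sum_{k=0}^n(1-c_k)\,\hat p_k^{(i)}(1)\,\hat p_k^{(j)}(-1).
$$
By \eqref{legjet} this has the form \eqref{wsum} with $\deg g=i+j\le2r$, and so it vanishes. Now apply Theorem~\ref{dual}.
\end{proof}

The weights \eqref{c} are a variant of Euler's summation of alternating series. In \eqref{q} we use the idea of Naimark's dilation: vectors with zero jets turn the fractional weights $c_k$ into an orthogonal projection.

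\section{Scaling functions and wavelets}\label{se4}

The passage from a decoupled space to wavelets follows the scheme of \cite{dgh1,dgh2}. We include a proof, since we need the converse and the precise form of the basis.

\begin{theorem}\label{basis}
Let $U$ be admissible. The space $V_0(U)$ has an orthonormal basis of integer translates of finitely many functions supported in $[-1,1]$ if and only if $U$ is decoupled. In this case there are $N=\dim U-r-1$ scaling functions and $N$ wavelets with the properties {\rm(i)--(iv)}. If $U$ has a basis with rational coefficients, they can be chosen to be constant multiples of piecewise polynomials with integer coefficients.
\end{theorem}

\begin{proof}
Let $U^\circ(I)$ consist of the elements of $U(I)$ with zero jets at both ends of $I$. Let $A^-(I)$ and $A^+(I)$ be spanned by the elements of $U(I)$ which represent the jets at the left and at the right end. Since $n\ge2r+1$, these $2r+2$ functionals are independent. Hence $\dim A^\pm(I)=r+1$ and $U(I)\ominus U^\circ(I)=A^-(I)+A^+(I)$. The space $U$ is decoupled exactly when $A^-(I)\perp A^+(I)$.

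\emph{Scaling functions.} Suppose that $U$ is decoupled. An element of $A^+(I)$ then has zero jet at the left end. It is determined by its jet at the right end, which is arbitrary. The symmetric statement holds for $A^-(I)$.

For $x\in2^{-p}\Z$ let $X_p(x)$ be the space of $C^r$ functions in
$$
A^+([x-2^{-p},x])\oplus A^-([x,x+2^{-p}]).
$$
It has dimension $r+1$. Decompose $f\in V_p$ on each dyadic interval $I$ of length $2^{-p}$ along $U^\circ(I)\oplus A^-(I)\oplus A^+(I)$. The two components attached to a knot $x$ have the same jet at $x$ as $f$, so together they form an element of $X_p(x)$. We obtain the orthogonal decomposition
\begin{equation}\label{Vp}
V_p=\bigoplus_IU^\circ(I)\ \oplus\bigoplus_{x\in2^{-p}\Z}X_p(x).
\end{equation}
As scaling functions we take orthonormal bases of $U^\circ([0,1])$ and $X_0(0)$. Their number is $(\dim U-2r-2)+(r+1)=N$.

\emph{Wavelets.} Let $I=[i,i+1]$ have left and right halves $I_-$ and $I_+$. The elements of $V_1$ supported in $I$ form the space
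$$
Z(I)=U^\circ(I_-)\oplus X_1(i+\tfrac12)\oplus U^\circ(I_+),
$$
which contains $U^\circ(I)$. For $f\in A^\pm(I)$ let $f_1\in A^\pm(I_\pm)$ have the same jet as $f$ at the common end of $I$ and $I_\pm$, and put $f_2=f-f_1$. Then $f_2\in Z(I)$ and $f_1\perp Z(I)$. Let $E^\pm(I)$ be the space of all these $f_2$.

The map $f\mapsto f_2$ is injective. To see this, rescale $I$ to $[-1,1]$ and let $f\in A^+(I)$ with $f_2=0$. Then $f$ vanishes on $[-1,0]$, so $f=x^{r+1}g$ on $[0,1]$ with $g\in\cP_{n-r-1}$. The polynomial $(1-x)^{r+1}g$ has zero jet at $1$, and is therefore orthogonal to $f$. Thus $\int_0^1x^{r+1}(1-x)^{r+1}g^2\,dx=0$ and $g=0$. The case of $A^-(I)$ is symmetric.

If $f\in A^+(I)$ and $g\in A^-(I)$, then $f_1$ and $g_1$ have disjoint supports, and $\langle f_2,g_2\rangle=\langle f,g\rangle=0$. Similarly $E^\pm(I)\perp U^\circ(I)$. We may therefore define
\begin{align*}
Y(I)&=Z(I)\ominus\bigl(U^\circ(I)\oplus E^-(I)\oplus E^+(I)\bigr)=\{g\in Z(I):g\perp U(I)\},\\
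Y(i)&=\bigl(X_1(i)\oplus E^+([i-1,i])\oplus E^-([i,i+1])\bigr)\ominus X_0(i).
\end{align*}
The second definition makes sense because the parts $f_1$ of the two halves of an element of $X_0(i)$ form an element of $X_1(i)$. By \eqref{Vp} we have $V_1=\bigoplus_IZ(I)\oplus\bigoplus_{i\in\Z}X_1(i)$, and hence
$$
V_1\ominus V_0=\bigoplus_IY(I)\ \oplus\bigoplus_{i\in\Z}Y(i).
$$
As wavelets we take orthonormal bases of $Y([0,1])$ and $Y(0)$. These spaces have dimensions $\dim U-3r-3$ and $2r+2$, whose sum is $N$.

Properties (i) and (iii) are now clear. Each of the four generating spaces is invariant under reflection about its center, so the bases can be chosen to satisfy (ii). On $[-1,1]$ every element of $\cP_n$ agrees with an element of $S^n_r\subset V_0$, which gives (iv). If $U$ has a rational basis, then the even and odd parts of the four spaces are defined by linear equations with rational coefficients. Orthogonalization without normalization then gives rational bases, and we clear the denominators.

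\emph{The converse.} Suppose that $V_0$ has an orthonormal basis as in the statement. A $C^r$ function supported in $[-1,1]$ has zero jets at all nonzero integers. Let $J_i\subset V_0$ be spanned by the elements representing the jet at $i\in\Z$. Expanding them in the basis, we see that only the translates by $i$ occur. Hence $J_i$ is supported in $[i-1,i+1]$ and $J_0\perp J_1$. Also $J_i\perp U^\circ([0,1])$, and the jet at $i$ maps $J_i$ bijectively onto $\R^{r+1}$.

Let $B^-$ and $B^+$ be the restrictions of $J_0$ and $J_1$ to $I=[0,1]$. They are orthogonal to each other, and counting dimensions gives $U(I)=U^\circ(I)\oplus B^-\oplus B^+$. The elements of $U(I)$ with zero jet at $0$ form $U^\circ(I)\oplus B^+$, so $A^-(I)=B^-$. In the same way $A^+(I)=B^+$. Thus $U$ is decoupled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first statement follows from Lemma~\ref{Udec} and Theorem~\ref{basis}, since $\dim U=n+2r+2$. We now list the bases.

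Write $[f_1,\dots,f_a\mid g_1,\dots,g_b]$ for the orthonormal functions obtained from the $g_j$ when the Gram--Schmidt process is applied to the whole list, dependent members being discarded. Each of them is a normalized Gram determinant. Let $I=[0,1]$ and $w_k(t)=\sqrt2\,Tq_k(2t-1)$. The functions $\sqrt2\,\hat p_k(2t-1)$, $k\le n$, and the $w_k$ form an orthonormal basis $\{f\}$ of $U(I)$. For $0\le j\le r$ put
$$
\rho_j=\sum_ff^{(j)}(0)\,f,\qquad \rho_j^*(t)=\rho_j(1-t),\qquad \sigma_j(t)=2^{j+1}\rho_j(2t).
$$
These functions span $A^-(I)$, $A^+(I)$ and $A^-(I_-)$, respectively. The inner product with $\rho_j$ on $U(I)$, and with $\sigma_j$ on $U(I_-)$, is the $j$th derivative at $0$. So the entries of the determinants below are obtained from derivatives of \eqref{Tp} and of the Legendre polynomials.

The functions \eqref{geg} are an orthogonal basis for the polynomials in $U^\circ(I)$, and they are orthogonal to all $w_k$, $\rho_j$ and $\rho_j^*$. The other $2r+1$ basis elements of $U^\circ(I)$ are
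\begin{equation}\label{f1}
[\rho_0,\dots,\rho_r,\rho^*_0,\dots,\rho^*_r\mid w_{n-2r},\dots,w_n].
\end{equation}
No $w_k$ is discarded here, since the projections of the $\rho_j$ and $\rho_j^*$ onto the polynomials are independent.

Let $\delta\in\{0,1\}$. A function of parity $(-1)^\delta$ is $C^r$ at $0$ exactly when its one-sided derivatives of orders $j\not\equiv\delta\pmod2$, $j\le r$, vanish. Hence the elements of $X_0(0)$ with this parity have an orthonormal basis whose restrictions to $[0,1]$ are
\begin{equation}\label{f2}
\Phi_\delta=2^{-1/2}\,[\rho_j\ (j\not\equiv\delta)\mid\rho_j\ (j\equiv\delta)].
\end{equation}
The space $A^-(I_-)\oplus E^-(I)$ is spanned by the $\sigma_j$ and the $\rho_j$. So the corresponding restrictions for $Y(0)$ are
\begin{equation}\label{f3}
2^{-1/2}\,[\sigma_j\ (j\not\equiv\delta),\ \Phi_\delta\mid\sigma_j\ (j\equiv\delta),\ \rho_j\ (j\not\equiv\delta)].
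\end{equation}

Finally, $Y(I)$ is the subspace of $(U(I_-)\oplus U(I_+))\ominus U(I)$ annihilated by $3r+3$ functionals $\lambda_l$, namely the jets at $0$ and $1$ and the jump of the jet at $\frac12$. The larger space has an orthonormal basis consisting of the $4r+2$ functions $w_k(2t)\pm w_k(2t-1)$ and the functions $\sqrt2\,Tq(2t-1)$, where $q$ runs over an orthonormal basis of the space \eqref{Q}. For the latter basis we take
\begin{gather*}
\hat p_0,\dots,\hat p_r,\qquad z_{\epsilon,j}\ \ (j\le r),\qquad \sqrt{1-c_k}\,\hat p_k-\sqrt{c_k}\,z_{\epsilon,r+1+a}\ \ (n-k=2a+\epsilon\le2r),
\end{gather*}
together with the $n-7r-4$ polynomials $z_{\epsilon,j}$, $j\ge2r+2-\epsilon$. By Lemmas~\ref{inv} and~\ref{racah}, the functions coming from this last group already lie in $Y(I)$. Call the other basis functions $g_1,\dots,g_{9r+6}$. The remaining $6r+3$ wavelets are
\begin{equation}\label{f4}
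\Bigl[\textstyle\sum_i\lambda_l(g_i)g_i\ \ (1\le l\le 3r+3)\Bigm|g_1,\dots,g_{9r+6}\Bigr].
\end{equation}
In \eqref{f1} and \eqref{f4} the first group spans a reflection invariant space, and each member of the second group is symmetric or antisymmetric. Hence the resulting functions satisfy (ii).
\end{proof}

\begin{rem}
Apart from the symmetry at the knots, the decompositions in the proof of Theorem~\ref{basis} use only that each interval carries an affine copy of $U$. They remain valid for an arbitrary knot sequence refined by bisection, and for a bounded interval, where $X_p$ is replaced by $A^\pm$ at the two ends. So the single space \eqref{U} gives local orthonormal $C^r$ bases on all such meshes. For earlier constructions on nonuniform knots see \cite{dgh3}.
\end{rem}

\section{Lacunary splines and integer coefficients}\label{se5}

Let $\{0,\dots,r\}\subset F\subset\{0,\dots,n\}$. Let $V_0^F$ be the space of $C^r$ functions in $L^2(\R)$ which are piecewise polynomials of degree at most $n$ with breakpoints in $\frac12\Z$, and whose derivatives of the orders $k\in F$ do not jump at the points of $\Z+\frac12$.

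\begin{theorem}\label{lac}
The space $V_0^F$ has an orthonormal basis of integer translates of finitely many functions supported in $[-1,1]$ if and only if
\begin{equation}\label{pte}
\sum_{k\in F}(-1)^k(2k+1)^{2l+1}=0,\qquad l=0,1,\dots,r.
\end{equation}
In this case there are scaling functions and wavelets with the properties {\rm(i)--(iv)} which are constant multiples of piecewise polynomials with integer coefficients.

Solutions $F$ exist whenever $n\ge(r+2)2^{2r+3}$. The number of elements of every solution is divisible by $4^{r+1}$.
\end{theorem}

The proof depends on the following lemma. For a finite set $E$ of nonnegative integers let $\{m\}$ be an orthonormal basis of $\spn\{t^k:k\in E\}\subset L^2([0,1])$, and put
$$
\Gamma(E)=\Bigl(\sum_m m^{(i)}(1)\,m^{(j)}(1)\Bigr)_{0\le i,j\le r},\qquad \pi_l(E)=\sum_{k\in E}(2k+1)^{2l+1}.
$$

\begin{lemma}\label{power}
We have $\Gamma(E)=\Gamma(E')$ if and only if $\pi_l(E)=\pi_l(E')$ for $0\le l\le r$.
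\end{lemma}

\begin{proof}
For a polynomial $f$ let $\tilde f(u)=\int_0^1t^{(u-1)/2}f(t)\,dt$. With $D=2t\frac d{dt}+1$ we have
$$
\tilde f(u)=2\sum_{i\ge0}(-1)^i(D^if)(1)\,u^{-i-1}
$$
for large $u$, as one checks on monomials. Put
$$
B(u)=\prod_{k\in E}\frac{u-2k-1}{u+2k+1}=\exp\Bigl(-2\sum_{l\ge0}\frac{\pi_l(E)}{(2l+1)u^{2l+1}}\Bigr)=\sum_{i\ge0}\theta_iu^{-i}.
$$
Use the basis \eqref{muntz} and the identity
$$
1-\frac{(u-a)(v-a)}{(u+a)(v+a)}=\frac{2a(u+v)}{(u+a)(v+a)}.
$$
The sum over the basis telescopes, and we get
$$
\frac12\sum_m\tilde m(u)\tilde m(v)=\frac{1-B(u)B(v)}{u+v}=:\sum_{i,j\ge0}\gamma_{i,j}\,u^{-i-1}v^{-j-1}.
$$
Thus $\Gamma(E)$ and $(\gamma_{i,j})_{0\le i,j\le r}$ determine each other through an invertible transformation which does not depend on $E$. Multiplying by $u+v$ we find $\gamma_{0,j}=-\theta_{j+1}$ and $\gamma_{i,j}=-\theta_i\theta_{j+1}-\gamma_{i-1,j+1}$, so that
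$$
\gamma_{i,j}=-\sum_{p=0}^i(-1)^p\,\theta_{i-p}\,\theta_{j+1+p}.
$$
For $i,j\le r$ this involves only $\theta_0,\dots,\theta_{2r+1}$, and hence only $\pi_0,\dots,\pi_r$. Conversely, $\gamma_{l,l}$ equals $2(-1)^l\pi_l/(2l+1)$ plus a polynomial in $\pi_0,\dots,\pi_{l-1}$. So $\gamma_{0,0},\dots,\gamma_{r,r}$ determine $\pi_0,\dots,\pi_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lac}]
By \eqref{jump}, $V_0^F=V_0(U)$ with $U=\cS\ominus TQ$ and $Q=\spn\{x^k:k\in F\}$. Let $F_0$ and $F_1$ be the sets of even and of odd elements of $F$. Splitting $Q$ into even and odd polynomials, we see that the sum \eqref{dec} for $Q$ equals
$$
\tfrac12(-1)^j\bigl(\Gamma(F_0)-\Gamma(F_1)\bigr)_{i,j}.
$$
The first two statements now follow from Lemma~\ref{power} and Theorems~\ref{dual} and~\ref{basis}.

Let $L\in\{r+1,r+2\}$ be odd, and consider
$$
(1+y+\dots+y^{L-1})\prod_{i=1}^{2r+2}\bigl(1+y^{L(2^i-1)}\bigr).
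$$
Each number $2^i-1$ exceeds the sum of the preceding ones, so this polynomial has the form $\sum_{k\in F}y^k$. Here $\{0,\dots,r\}\subset F$ and $\max F<L2^{2r+3}$. The polynomial has a zero of order at least $2r+2$ at $y=-1$. Hence $\sum_{k\in F}(-1)^kg(k)=0$ for all $g$ of degree at most $2r+1$, and \eqref{pte} holds.

Finally, let $F$ be any solution and put $W(y)=\sum_{k\in F}(y^{n+1+k}+y^{n-k})$. By \eqref{pte},
$$
W(-e^{2u})=2(-1)^{n+1}e^{(2n+1)u}\sum_{k\in F}(-1)^k\sinh\bigl((2k+1)u\bigr)=O(u^{2r+3}).
$$
So $(1+y)^{2r+3}$ divides $W$ in $\Z[y]$, and $2^{2r+3}$ divides $W(1)=2|F|$.
\end{proof}

\begin{rem}
The products above are in the tradition of Prouhet's solution of the Tarry--Escott problem. See \cite{bm} for polynomials with coefficients $0,1$ and a multiple zero at $-1$.

For $r=0$ the set $F=\{0,1,3,4\}$ works for all $n\ge4$. If $n=4$, then $U=\cP_4+\spn\{x|x|\}$, and the scaling function on $[-1,1]$ is a multiple of $\rho(1-2|t|)$, where
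$$
\rho(x)=1+16x-14x^2-64x|x|+56x^3+21x^4 .
$$
For $r=1$ the exponents of $(1+y)(1+y^3)(1+y^5)(1+y^{11})$ work for all $n\ge20$.
\end{rem}

By Theorem~\ref{lac}, lacunary splines need a degree which is exponential in $r$. Integer coefficients can also be obtained in linear degree, at the cost of a less explicit choice of the auxiliary polynomials.

\begin{theorem}\label{rat}
For $r\ge0$ and $n\ge7r+11$ there are $n+r+1$ scaling functions and $n+r+1$ wavelets with the properties {\rm(i)--(iv)} which are constant multiples of piecewise polynomials with integer coefficients.
\end{theorem}

\begin{proof}
We use the following consequence of Meyer's theorem \cite[Chapter~IV, \S3.2]{se}: a positive definite rational quadratic form in at least four variables represents every positive rational number.

The space $Z_\epsilon=\spn\{z_{\epsilon,j}:j>r\}$ consists of the elements of $\spn\{\hat p_b,\hat p_{b+2},\dots,\hat p_{b+2M-2}\}$ with zero jet at $1$. It has a rational basis, and its dimension is $M-r-1\ge r+4$. At most $r+1$ of the integers $k\in[n-2r,n]$ satisfy $k\equiv n-\epsilon\pmod 2$. For these $k$ we can therefore choose, one after another, mutually orthogonal rational polynomials $\zeta_k\in Z_\epsilon$ with
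$$
\|\zeta_k\|^2=\frac{2(1-c_k)}{(2k+1)c_k}.
$$
Replace $z_{\epsilon,r+1+a}$ in \eqref{q} by $\zeta_k/\|\zeta_k\|$. The proof of Lemma~\ref{Udec} is unchanged. Now $q_k$ is a multiple of the rational polynomial $\hat p_k/\hat p_k(1)+\zeta_k$. Since $T$ preserves rational coefficients, Theorem~\ref{basis} applies.
\end{proof}

\section{The Alpert matrices and \texorpdfstring{$su(2)$}{su(2)}}\label{se6}

We return to the discontinuous case, where $n\ge0$ is arbitrary. The wavelets $h^n_0,\dots,h^n_n$ of \cite{gi} lie in $\cS\ominus\cP_n$. The function $h^n_l$ has parity $(-1)^{l+1}$, those of equal parity are orthonormal on $[0,1]$, and $\int_0^1t^sh_l^n(t)\,dt$ is zero for $s<l$ and positive for $s=l$. Put $m_j(t)=\sqrt2\,\hat p_j(2t-1)$. The matrices in the refinement equation and in the wavelet equation have the entries
$$
(C^n_1)_{l,j}=\sqrt2\int_0^1\hat p_l\,m_j\,dt,\qquad (D^n_1)_{l,j}=\sqrt2\int_0^1h^n_l\,m_j\,dt .
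$$
It is shown in \cite{gi} that the entries of $D^n_1$ are multiples of balanced ${}_4F_3$ series, and that the rows of $C^n_1$ of one parity and the rows of $D^n_1/\sqrt2$ of the other form an orthogonal matrix. A Lie-theoretic explanation of these relations is posed there as a problem.

Let $\cV_k$ be the irreducible unitary $su(2)$ module of highest weight $2k+1$. Let $v_k$ be a unit highest weight vector, and let $v_k'$ be its image under the lowering operator, divided by its norm $\sqrt{2k+1}$. Define a unitary intertwiner
$$
R:\cV_k\otimes\cV_l\to\cV_l\otimes\cV_k
$$
as the flip multiplied by $(-1)^p$ on the irreducible component of highest weight $2k+2l+2-2p$. Up to the flip, this is the $R$-matrix of \cite{krs} at spectral parameter zero.

For an ordering $\bk=(k_0,\dots,k_n)$ of $\{0,\dots,n\}$ let $e_i^{\bk}\in\cV_{k_0}\otimes\dots\otimes\cV_{k_n}$ be the tensor with $v'_{k_i}$ in position $i$ and highest weight vectors elsewhere. We write $e_j$ for the increasing order. Let $R_{\bk}$ be any composition of maps $R$, acting on adjacent factors, which carries $\cV_0\otimes\dots\otimes\cV_n$ to $\cV_{k_0}\otimes\dots\otimes\cV_{k_n}$.

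\begin{theorem}\label{lie}
For every ordering,
\begin{equation}\label{Rk}
\langle R_{\bk}e_j,e_i^{\bk}\rangle=\int_0^1m_i^{\bk}\,m_j\,dt .
\end{equation}
Let $\bk$ list first the integers of one parity and then those of the other, each group in increasing order, and put $l=k_i$. Then \eqref{Rk} equals $(C^n_1)_{l,j}$ if $l$ is in the first group, and it equals $(-1)^{\lceil(n-l)/2\rceil}(D^n_1)_{l,j}/\sqrt2$ if $l$ is in the second. Thus the orthogonality relations above express the unitarity of the $su(2)$ intertwiner $R_{\bk}$ on the weight space next to the highest one.
\end{theorem}

\begin{proof}
Let $\bk'$ arise from $\bk$ by exchanging positions $i$ and $i+1$, and put $a=2k_i+1$, $b=2k_{i+1}+1$. In the two exchanged factors, the vector $\sqrt a\,e^{\bk}_i+\sqrt b\,e^{\bk}_{i+1}$ lies in the component $p=0$, and $\sqrt b\,e^{\bk}_i-\sqrt a\,e^{\bk}_{i+1}$ lies in the component $p=1$. Hence
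\begin{equation}\label{rot}
Re^{\bk}_i=\frac{2\sqrt{ab}\,e_i^{\bk'}+(a-b)e_{i+1}^{\bk'}}{a+b},\qquad
Re^{\bk}_{i+1}=\frac{(b-a)e_i^{\bk'}+2\sqrt{ab}\,e_{i+1}^{\bk'}}{a+b},
\end{equation}
and $Re^{\bk}_j=e_j^{\bk'}$ for all other $j$.

The polynomials $m_j^{\bk}$ are expressed through the $m_j^{\bk'}$ by the same formulas. For $j\ne i,i+1$ this is clear from \eqref{muntz}. For $j=i,i+1$, after the common factors in \eqref{muntz} are removed, it amounts to the identities
\begin{align*}
(a+b)(u+b)&=2b(u+a)+(a-b)(u-b),\\
(a+b)(u-a)&=(b-a)(u+a)+2a(u-b).
\end{align*}
So if we identify $e_j^{\bk}$ with $m_j^{\bk}$ for every ordering, each $R$ becomes the identity map of $\cP_n$. For the increasing order the M\"untz--Legendre polynomials are the $m_j$. This proves \eqref{Rk}.

Now let $\bk$ be the special ordering. The polynomials $m_i^{\bk}$ of the first group are the $\sqrt2\,\hat p_l$, because these are orthonormal on $[0,1]$, positive at $1$, and span the same nested spaces.

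Let $l=k_i$ be in the second group. By its parity and its vanishing moments, $h^n_l$ is orthogonal on $[0,1]$ to all the monomials that precede $t^l$ in $\bk$. The $h^n_l$ of this group are orthonormal, so downward induction on $l$ gives $h^n_l=\pm m_i^{\bk}$. By \eqref{muntz}, $\int_0^1t^lm_i^{\bk}\,dt$ has one negative factor for each of the $\lceil(n-l)/2\rceil$ elements of the first group which exceed $l$. This determines the sign.
\end{proof}

\begin{rem}
Theorem~\ref{lie} presents the matrices of \cite{gi} as couplings of $n+1$ representations, whereas a $6j$-symbol couples three. It also factors them into the explicit plane rotations \eqref{rot}. The Racah polynomials, which are the $6j$-symbols, enter through \eqref{z} when the wavelets are made smooth.
\end{rem}

\end{document}
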